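# Quantum Decoherence from Adiabatic Entanglement for Arbitrary States and Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fast quantum system coupled to a heavy one is known to lose the coherence between its adiabatic levels when the heavy system starts in a quasi-classical wave packet. We show that no such preparation is needed. Let $\varepsilon=M^{-1/2}$, with $M$ the large mass. For every state of bounded energy and every unit time interval, however late, the squared decoherence factor of the exact evolution has integral at most $C\varepsilon^{1/(2k+3)}$. Here $k$ is the largest order to which the difference of the two adiabatic forces vanishes along an accessible classical trajectory. The exponent is optimal and is attained by squeezed states. It equals $1/3$ when the forces never coincide and $1/7$ at a typical avoided crossing. If the two levels share an accessible trajectory, there is no uniform decoherence. The Stern–Gerlach experiment, an oscillating mirror and an avoided crossing serve as illustrations.

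## I. Introduction

Interference between two states of a quantum system disappears once a second system carries a record of which one is occupied. For an entangled state

$$|\Psi\rangle=\sum_n c_n|n\rangle\otimes|D_n\rangle ,\tag{1.1}$$

the remaining interference is proportional to the decoherence factors $\langle D_m|D_n\rangle$. A dynamical theory of measurement must explain why these overlaps become small and stay small.

Sun, Zhou, Yu and Liu [1] proposed an explanation based on the Born–Oppenheimer (B-O) approximation. Each adiabatic level exerts its own force on a heavy system, so a narrow wave packet splits into nearly orthogonal pieces. They computed the overlap in solvable models and gave a semiclassical argument for general potentials. That argument assumes a quasi-classical initial state, and it lasts only while the packets stay narrow and the B-O approximation holds. They also pointed out that the packets may meet again, and left open whether the times at which this happens are negligible.

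The time-dependent B-O approximation has a rigorous theory [2,3], and the overlap of two evolutions has been widely studied as the Loschmidt echo. The closest rigorous results are those of Combescure and Robert [4] and of Bolte and Schwaibold [5]. They treat general Hamiltonians, but with coherent initial states and for times up to the Ehrenfest scale $|\log\varepsilon|$. More general initial data have been treated for weak perturbations, on prescribed time scales, on negatively curved surfaces [6,7], Zoll manifolds [8] and flat tori [9]. For open systems, Schubert and Plastow [10] related decoherence times under a Lindblad equation to a bracket condition, which is similar in spirit to the order of vanishing used below. We know of no earlier sharp bound for general adiabatic potentials that is uniform in both the state and the time.

In this paper we prove such a bound. Uniformity in the state is what gives access to late times: whatever the system has become at time $T$, it is again an admissible initial state. The main device is to write the squared overlap as a single overlap for two copies of the heavy system, which are accelerated in opposite senses by the two evolutions.

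The tools have precedents. Positive commutators for two copies of a wave equation are familiar from bilinear virial identities [11], and Nicola [12] uses two copies to linearize a squared ambiguity function. The power $1/3$ is characteristic of fold singularities [13] and of tangential crossings at fixed energy [14].

The paper is arranged as follows. Section II states the result and reduces it to a scalar estimate. Section III proves that estimate where the forces differ, and Sec. IV where they coincide. Section V proves optimality. Sections VI and VII contain the illustrations, and Sec. VIII concludes. Standard facts used in the proofs are collected in the Appendix.

## II. Adiabatic Entanglement under the Exact Dynamics

Let $x\in\mathbb R^d$ be the slow variable and let the fast system have finitely many levels. On the time scale of the slow motion,

$$i\varepsilon\partial_t\Psi=H\Psi,\qquad H=-\tfrac{\varepsilon^2}{2}\Delta+\mathsf V(x),\qquad 0<\varepsilon\le1 .\tag{2.1}$$

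The Hermitian matrix $\mathsf V(x)$ is continuous and bounded below. On an open set $\mathcal O$ we are given two smooth levels: smooth functions $V_1,V_2$ and smooth orthogonal projections $\Pi_1,\Pi_2$ with

$$\mathsf V\Pi_j=V_j\Pi_j,\qquad \Pi_1\Pi_2=0 .$$

No gap is assumed, and conical intersections may occur outside $\mathcal O$.

For a matrix function $A\in C_c^\infty(\mathcal O)$, the interference between the two levels is

$$F(t)=\langle\Pi_1\Psi(t),A\,\Pi_2\Psi(t)\rangle .\tag{2.2}$$

If $A=|1[x]\rangle\langle2[x]|$ on the occupied region, where $|j[x]\rangle$ are the adiabatic eigenvectors, then $F$ is the quantity $\bar c_1c_2\langle D_1|D_2\rangle$ of [1]. Let $\mathcal H_E$ be the spectral subspace $H\le E$. We study

$$\mathcal C(\varepsilon)=\sup_{\Psi(0)\in\mathcal H_E,\ \|\Psi(0)\|=1}\ \ \sup_{T\in\mathbb R}\ \int_T^{T+1}|F(t)|^2dt .\tag{2.3}$$

Since the modulus is integrated, the rapid phase of $F$ does not help to make $\mathcal C$ small.

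Put $W=V_2-V_1$. Let $\Phi^t$ be the classical flow in the potential $V_1$, with generator $\mathcal X=p\cdot\nabla_x-\nabla V_1\cdot\nabla_p$. For $z=(x,p)$ define

$$f_i=\mathcal X^i\nabla W,\qquad \nu(z)=\min\{i\ge0:\ f_i(z)\ne0\}\in\{0,1,\dots,\infty\}.\tag{2.4}$$

Thus $\nu$ is the order of vanishing of the force difference along the trajectory through $z$. The flow of $V_2$ gives the same $\nu$, because its generator is $\mathcal X-f_0\cdot\nabla_p$. The region accessible on both levels is

$$\Gamma_E=\{(x,p):\ x\in\operatorname{supp}A,\ \ \tfrac12p^2+\max_jV_j(x)\le E\}.$$

Call $(x_0,p_0)\in\Gamma_E$ *visible* if the energy inequality is strict and $\Pi_1A\Pi_2\neq0$ at $x_0$.

**Theorem.** *Let $k\ge0$ be an integer.*

*(a) If $\nu\le k$ on $\Gamma_E$, then $\mathcal C(\varepsilon)\le C\varepsilon^{1/(2k+3)}$.*

*(b) If $\nu\ge k$ at a visible point, then $\mathcal C(\varepsilon)\ge c\,\varepsilon^{1/(2k+3)}$ for small $\varepsilon$.*

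*(c) If the trajectory from a visible point stays in $\{\nabla W=0\}$ for a positive time, then $\mathcal C(\varepsilon)\ge c$ for small $\varepsilon$.*

*The constants $C,c>0$ do not depend on $\varepsilon$.*

By (a), the times at which $|F|>\eta$ fill a fraction at most $C\eta^{-2}\varepsilon^{1/(2k+3)}$ of every unit interval. This answers the question about recurrences left open in [1]. The bound extends to mixed states by convexity. An exceptional set of times is unavoidable, since a state with $|F|$ of order one can be evolved backwards from any chosen instant.

Part (a) will follow from a scalar statement. We write $\operatorname{Op}$ for Weyl quantization, and $\lesssim$ for an inequality whose constant is independent of the states and of all small parameters. Wave functions are taken $C^1$ in time with values in $L^2$, and continuous with values in $H^2$.

**Proposition 1.** *Let $V_1,V_2$ be real and bounded with all derivatives. Put $H_j=-\frac{\varepsilon^2}2\Delta+V_j$ and $L_j=-i\varepsilon\partial_t+H_j$. Let $a\in C_c^\infty(\mathbb R^{2d})$ with $\nu\le k$ on $\operatorname{supp}a$. If $\|u_j(t)\|\le1$ and $\|L_ju_j(t)\|\le\varepsilon$ for all $t$, then*

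$$\int_0^1|\langle u_1,\operatorname{Op}_\varepsilon(a)u_2\rangle|^2dt\lesssim\varepsilon^{1/(2k+3)} .\tag{2.5}$$

To deduce (a), choose a real $\zeta\in C_c^\infty(\mathcal O)$ equal to $1$ near $\operatorname{supp}A$. Modify the scalar functions $V_j$ away from $\operatorname{supp}\zeta$ so that they lie in $C_c^\infty(\mathbb R^d)$. With $\psi_j=\zeta\Pi_j\Psi$ we have $F=\langle\psi_1,A\psi_2\rangle$ and

$$H_j\zeta\Pi_j-\zeta\Pi_jH=-\varepsilon\nabla(\zeta\Pi_j)\cdot\varepsilon\nabla-\tfrac{\varepsilon^2}2\Delta(\zeta\Pi_j).\tag{2.6}$$

The kinetic energy is bounded on $\mathcal H_E$, so the right side is $O(\varepsilon)$ there. Hence $\|L_j\psi_j(t)\|\lesssim\varepsilon$ at all times. This error contains both the Berry connection and the non-adiabatic couplings.

The set $\{\nu\le k\}$ is open, so it contains $\Gamma_{E'}$ for some $E'>E$. Take a real $\gamma\in C_c^\infty(\mathbb R)$ equal to $1$ on $[\inf\mathsf V,E]$ and to $0$ on $[E',\infty)$. By (2.6) and Duhamel's formula,

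$$e^{isH_j}\zeta\Pi_j-\zeta\Pi_je^{isH}=O(\varepsilon|s|)\quad\text{on }\mathcal H_E.$$

Integrating against the Fourier transform of $\gamma$ and using (A3) gives

$$\psi_j=\gamma(H_j)\psi_j+O(\varepsilon)=\operatorname{Op}_\varepsilon(\gamma_j)\psi_j+O(\varepsilon),\qquad\gamma_j=\gamma(\tfrac12p^2+V_j).\tag{2.7}$$

Therefore $F=\langle\psi_1,\operatorname{Op}_\varepsilon(\gamma_1A\gamma_2)\psi_2\rangle+O(\varepsilon)$, and the symbol is supported in $\Gamma_{E'}$. Applying Proposition 1 to the components of $\psi_j(T+t)$ proves (a).

There is a consequence for the whole reduced density matrix. Suppose that $\mathsf V=\sum_nV_n\Pi_n$ smoothly on $\mathbb R^d$, that $\mathsf V\ge E'>E$ outside a compact set, and that $\nu\le k$ for each pair of levels wherever both are accessible. Put

$$\rho=\int|\Psi(x)\rangle\langle\Psi(x)|\,dx,\qquad \rho_{\rm mix}=\sum_n\int\Pi_n|\Psi(x)\rangle\langle\Psi(x)|\Pi_n\,dx .$$

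Then, uniformly in $T$ and in the normalized state in $\mathcal H_E$,

$$\int_T^{T+1}\|\rho(t)-\rho_{\rm mix}(t)\|_1^2\,dt\lesssim\varepsilon^{1/(2k+3)} .\tag{2.8}$$

Indeed, let $\zeta_0\in C_c^\infty$ equal $1$ on a large ball, and raise $\mathsf V$ inside that ball to obtain a Hamiltonian $\tilde H\ge E'$. The argument for (2.7) gives $(1-\zeta_0)\Psi=\gamma(\tilde H)(1-\zeta_0)\Psi+O(\varepsilon)=O(\varepsilon)$. Now apply (a) with $A$ equal to $\zeta_0$ times a matrix unit.

## III. Decoherence from Unequal Forces

We first treat forces that differ. For later rescaling we allow time-dependent potentials and call the small parameter $h\in(0,1]$. Let

$$P_j=-ih\partial_s-\tfrac{h^2}2\Delta_\xi+Q_j(s,\xi),\qquad |s|<2,$$

with $Q_j$ real and bounded with all derivatives. Write $\|u\|_P=\|u\|+h^{-1}\|Pu\|$. In this section, unmarked norms and inner products are taken over space and time.

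**Proposition 2.** *Let $b(s,\xi,\eta)$ be smooth and compactly supported in $\{|s|\le1\}$, with $|\nabla_\xi(Q_2-Q_1)|\ge c_0>0$ on its support. Then*

$$\int|\langle u_1(s),\operatorname{Op}_h(b)u_2(s)\rangle_{L^2(\mathbb R^d)}|^2ds\lesssim h^{1/3}\|u_1\|_{P_1}^2\|u_2\|_{P_2}^2 .\tag{3.1}$$

*The constant depends only on $d$, $c_0$, the radius of a ball about the origin containing the support, and bounds for $b$, $Q_j$ and their derivatives.*

**Two copies.** Put $\psi_+=u_1\otimes u_2$, $\psi_-=u_2\otimes u_1$ and $q=b(s,\xi,\eta)\overline{b(s,\xi',\eta')}$. The left side of (3.1) equals

$$\langle\psi_+,\operatorname{Op}(q)\psi_-\rangle .\tag{3.2}$$

Write $Y=(\xi,\xi')$ and $\Theta=(\eta,\eta')$. Let $P_\pm=-ih\partial_s-\frac{h^2}2\Delta_Y+U_\pm$, where

$$U_+=Q_1(s,\xi)+Q_2(s,\xi'),\qquad U_-=Q_2(s,\xi)+Q_1(s,\xi').$$

Normalize $\|u_j\|_{P_j}=1$. Differentiating $\|u_j(s)\|_{L^2(\mathbb R^d)}$ shows that it is bounded uniformly in $s$. Hence $\|\psi_\pm\|_{P_\pm}\lesssim1$.

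The classical time derivatives are $\mathcal D_\pm=\partial_s+\Theta\cdot\nabla_Y-\nabla U_\pm\cdot\nabla_\Theta$. Define

$$D=U_+-U_-,\qquad v=\mathcal D_\pm D=\partial_sD+\Theta\cdot\nabla D,\qquad g_\pm=\mathcal D_\pm v .$$

Then $g_\pm=(\partial_s+\Theta\cdot\nabla_Y)^2D-\nabla U_\pm\cdot\nabla D$. The first term is odd under exchange of the copies. On the diagonal $(\xi,\eta)=(\xi',\eta')$ we therefore have

$$g_\pm=\mp|\nabla(Q_2-Q_1)|^2 .\tag{3.3}$$

So both evolutions accelerate the coordinate $D$, in opposite senses.

By the triangle inequality in $L^2(ds)$, we may first split $b$ into boundedly many pieces of small support. We may then assume that there are concentric balls $B_1\Subset B_2\Subset B_3\Subset\{|s|<2\}$ of fixed radii, with $\operatorname{supp}q\subset B_1$ and $\mp g_\pm\ge c_0^2/2$ on $B_3$. Choose real cutoffs $\chi\in C_c^\infty(B_2)$ and $\chi_1\in C_c^\infty(B_3)$, equal to $1$ on $B_1$ and $B_2$ respectively.

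**Time spent at small velocity.** Fix either sign and omit it. Let $h^{1/3}\le\lambda\lesssim1$, and let $S_\lambda$ be the symbol class of the Appendix. Call $c\in S_\lambda$ *admissible* if it is supported in $B_2\cap\{|v|\le2\lambda\}$.

Put $\kappa=\chi_1|g|^{1/2}(1+v^2/\lambda^2)^{-1/2}$ and $e=\chi_1^2\arctan(v/\lambda)$. Then $\mathcal De=\mp\lambda^{-1}\kappa^2$ modulo $S_\lambda$. Also

$$h^{-1}|\langle\psi,[P,\operatorname{Op}(e)]\psi\rangle|\le2h^{-1}\|P\psi\|\,\|\operatorname{Op}(e)\psi\|\lesssim1 .$$

By (A1) and (A2), $\|\operatorname{Op}(\kappa)\psi\|^2\lesssim\lambda+h/\lambda^2\lesssim\lambda$. An admissible $c$ is $\kappa$ times a symbol in $S_\lambda$. Hence $\varphi=\operatorname{Op}(c)\psi$ satisfies $\|\varphi\|\lesssim\lambda^{1/2}$.

The symbols $gc$, $vc/\lambda$ and $\lambda\mathcal Dc$ are admissible as well. With $\hat v=\operatorname{Op}(v)$ and $\hat g=\operatorname{Op}(g)$, (A2) gives

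$$\|\varphi\|+\|\hat g\varphi\|\lesssim\lambda^{1/2},\qquad\|\hat v\varphi\|\lesssim\lambda^{3/2},\qquad\|P\varphi\|\lesssim h\lambda^{-1/2}.\tag{3.4}$$

**Time spent near $D=0$.** Put

$$\delta=(h\lambda)^{1/2},\qquad w=(1+D^2/\delta^2)^{-1/2},$$

so that $h/\delta\le\lambda$ and $h^2\le\delta^3$. Write $B\circ B'=\frac12(BB'+B'B)$. For a smooth function $R$, direct computation gives the exact identities

$$\tfrac ih[P,R(D)]=R'(D)\circ\hat v,\qquad\tfrac ih[P,\hat v]=\hat g .\tag{3.5}$$

For the multiplier $\mathcal M=\arctan(D/\delta)\circ\hat v$ they yield

$$\tfrac ih[P,\mathcal M]=\frac1\delta\hat vw^2\hat v+\frac1{4\delta}[\hat v,[\hat v,w^2]]+\arctan(D/\delta)\circ\hat g .\tag{3.6}$$

The double commutator is the function $-h^2(\nabla D\cdot\nabla)^2w^2=O(h^2/\delta^2)$. Moreover $\|\mathcal M\varphi\|\lesssim\|\hat v\varphi\|+(h/\delta)\|\varphi\|\lesssim\lambda^{3/2}$.

Take the expectation of (3.6) in $\varphi$, which has compact support in time. By (3.4), the left side and the last two terms on the right contribute $O(\lambda)$. Thus

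$$\|w\hat v\varphi\|\lesssim(\delta\lambda)^{1/2}.\tag{3.7}$$

Suppose in addition that $|v|\ge\lambda/2$ on $\operatorname{supp}c$. Then $c'=\lambda c/v$ is admissible, and $\varphi=\lambda^{-1}\hat v\operatorname{Op}(c')\psi+O(h/\lambda^2)$. Applying (3.7) to $c'$, and using $h/\lambda^2\lesssim(h/\lambda)^{1/4}=(\delta/\lambda)^{1/2}$, we get

$$\|w\varphi\|\lesssim(\delta/\lambda)^{1/2}.\tag{3.8}$$

**The overlap.** Take a real dyadic partition $1=\sum_\lambda\beta_\lambda(v)^2$ over $\lambda=2^nh^{1/3}$, $n\ge0$. Here $\beta_\lambda$ is supported in $|v|\le2\lambda$, and also in $|v|\ge\lambda/2$ if $n\geq1$. Only $\lambda\lesssim1$ contribute. Set

$$\varphi_+^\lambda=\operatorname{Op}(\chi\beta_\lambda)\psi_+,\qquad\varphi_-^\lambda=\operatorname{Op}(q\beta_\lambda)\psi_- .$$

By (A1), (3.2) equals $\sum_\lambda\langle\varphi_+^\lambda,\varphi_-^\lambda\rangle$ up to $\sum_\lambda O(h/\lambda^2)=O(h^{1/3})$. The term $n=0$ is $O(h^{1/3})$ by (3.4).

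For the other terms, use (3.5) with $R=D/(D^2+\delta^2)$. Since $P_+-P_-=D$,

$$1=P_+R-RP_-+w^2+ih\,R'\circ\hat v,\qquad|R|\le\frac1{2\delta},\qquad|R'|\le\frac{w^2}{\delta^2}.$$

Insert this between $\varphi_+^\lambda$ and $\varphi_-^\lambda$. By (3.4), (3.7) and (3.8),

$$|\langle\varphi_+^\lambda,\varphi_-^\lambda\rangle|\lesssim\frac h\delta+\frac\delta\lambda+\frac h{\delta^2}(\delta\lambda)^{1/2}\Big(\frac\delta\lambda\Big)^{1/2}=3\Big(\frac h\lambda\Big)^{1/2}.$$

The sum over $\lambda\ge h^{1/3}$ is $O(h^{1/3})$. This proves Proposition 2.

## IV. Decoherence Where the Forces Coincide

We now prove Proposition 1. A force difference of size $r$ will be seen to allow a coherence time $(\varepsilon/r^2)^{1/3}$, while a trajectory spends a time $O(r^{1/k})$ where the difference is below $r$. The two times agree at

$$r=\tau^k,\qquad\tau=\varepsilon^{1/(2k+3)} .$$

The right side of (2.5) increases with $k$. By a partition of unity we may therefore assume that $a$ is supported in a small neighbourhood $\mathcal U$ of a point $z_0$ with $\nu(z_0)=k$. For $k=0$, Proposition 2 applies directly with $h=\varepsilon$. Assume $k\ge1$, and fix a bounded interval $I$ containing all the time windows used below.

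**Sojourn times.** For a set $Z$ in phase space let

$$\sigma(Z)=\sup_z|\{t\in I:\Phi^tz\in Z\}| .$$

If $\mathcal U$ is small enough, then for each fixed $K$ and $1\le i\le k$,

$$\sigma(\mathcal U\cap\{|f_0|\le Kr\})\lesssim r^{1/k},\qquad\sigma(\mathcal U\cap\{|f_0|\le Kr,\ \ell^i|f_i|\ge r/K\})\lesssim\ell .\tag{4.1}$$

To see this, choose a basis $\mathbf e_\mu$ of $\mathbb R^d$ with every $\mathbf e_\mu\cdot f_k(z_0)\ne0$. Put $\phi_\mu(t)=\mathbf e_\mu\cdot f_0(\Phi^tz)$, and divide $I$ into intervals of a small fixed length. If the trajectory visits $\mathcal U$ during one of them, then $|\phi_\mu^{(k)}|\gtrsim1$ throughout it, for all $\mu$. The first bound follows from (A4).

For $i<k$, Rolle's theorem shows that $\phi_\mu^{(i)}$ takes each value at most $k-i$ times on such an interval. The times counted in the second bound are thus covered by boundedly many intervals, on each of which some $|\phi_\mu^{(i)}|\gtrsim r\ell^{-i}$. Again (A4) applies. For $i=k$ the set is empty unless $r\lesssim\ell^k$, and then the first bound suffices.

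The quantum counterpart is the following. If $c(z)\in S_r$ and $\tau^k\le r\lesssim1$, then

$$\int_I\|\operatorname{Op}_\varepsilon(c)u_1\|^2dt\lesssim\sigma(\operatorname{supp}c)+\varepsilon/r^2 .\tag{4.2}$$

Indeed, let $e(t,z)=\int_t^{\sup I}|c|^2(\Phi^{t'-t}z)\,dt'$. For each $t$ it belongs to $\sigma(\operatorname{supp}c)\,S_r$, and $(\partial_t+\mathcal X)e=-|c|^2$. By (A1) and (A2),

$$\frac d{dt}\langle u_1,\operatorname{Op}(e)u_1\rangle=-\|\operatorname{Op}(c)u_1\|^2+O\big(\sigma(\operatorname{supp}c)+\varepsilon/r^2\big).$$

Integration over $I$ gives (4.2).

**Decomposition.** Let $\theta$ denote a smooth cutoff equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For $r=2^m\tau^k\lesssim1$ with $m\ge1$, put

$$a_r=a\,[\theta(f_0/r)-\theta(2f_0/r)],\qquad\ell_r=(\varepsilon/r^2)^{1/3}=2^{-2m/3}\tau,\qquad y_\ell=\frac{(\ell f_1,\dots,\ell^kf_k)}r .$$

Then

$$a=a\,\theta(f_0/\tau^k)+\sum_r\Big(a_r[1-\theta(y_{\ell_r})]+\sum_{\ell=2^n\ell_r,\ n\ge0}a_r[\theta(y_\ell)-\theta(y_{2\ell})]\Big).\tag{4.3}$$

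Since $|f_k|\gtrsim1$ on $\mathcal U$, only $\ell\lesssim r^{1/k}=2^{m/k}\tau$ occur. The inner sum therefore has $O(m)$ terms, each in $S_r$.

Write $J(c)=\int_0^1|\langle u_1,\operatorname{Op}_\varepsilon(c)u_2\rangle|^2dt$, so that $J(c)\le\int_0^1\|\operatorname{Op}_\varepsilon(\bar c)u_1\|^2dt$. By (4.1) and (4.2), the first term of (4.3) has $J\lesssim\tau$, and $a_r[1-\theta(y_{\ell_r})]$ has $J\lesssim\ell_r$. We shall show that every term $b$ of the inner sum satisfies

$$J(b)\lesssim\ell_r .\tag{4.4}$$

The triangle inequality then gives (2.5):

$$J(a)^{1/2}\lesssim\tau^{1/2}\Big(1+\sum_{m\ge1}m\,2^{-m/3}\Big)\lesssim\tau^{1/2}.$$

Such a term has the form $b=a\,B(f_0/r,y_\ell)$. Here $B(y^0,y)$ is a fixed smooth function supported in $\{\frac12\le|y^0|\le2,\ 2^{-k}\le|y|\le2\}$. Choose a real symbol $b'$ of the same form, with slightly larger cutoffs, supported in $\mathcal U$ and equal to $1$ on $\operatorname{supp}b$.

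By (4.1), $\sigma(\operatorname{supp}b')\lesssim\ell$. Also $\ell\mathcal Xb'\in S_r$, because $\mathcal Xf_i=f_{i+1}$ and $\ell^k\lesssim r$. Put $\tilde u_1=\operatorname{Op}(b')u_1$ and $\tilde u_2=u_2$. From (A2), (4.2) and $\varepsilon/r^2=\ell_r^3\lesssim\ell$ we obtain

$$\int_I\Big(\|\tilde u_1\|^2+\frac{\ell^2}{\varepsilon^2}\|L_1\tilde u_1\|^2\Big)dt\lesssim\ell .\tag{4.5}$$

Replacing $u_1$ by $\tilde u_1$ changes $\langle u_1,\operatorname{Op}(b)u_2\rangle$ by $O(\ell_r^3)$, which is harmless.

Cover $[0,1]$ by the intervals $|t-t_n|\le\ell/2$, with $t_n=n\ell$. Let $K_n^2$ be $\ell^{-1}$ times the integral in (4.5) restricted to $|t-t_n|<2\ell$. Then $\sum_nK_n^2\lesssim1$, so (4.4) follows from

$$\int_{|t-t_n|\le\ell/2}|\langle\tilde u_1,\operatorname{Op}_\varepsilon(b)\tilde u_2\rangle|^2dt\lesssim\ell_rK_n^2 .\tag{4.6}$$

**Moving frames.** As in [1], we pass to a frame following a classical trajectory $z(t)=(x(t),p(t))$ of $V_1$. We also rescale:

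$$t=t_n+\ell s,\qquad x=x(t)+r\ell^2\xi,\qquad p=p(t)+r\ell\eta,\qquad h=\frac\varepsilon{r^2\ell^3}=\Big(\frac{\ell_r}\ell\Big)^3\le1.\tag{4.7}$$

With $\dot S_j=\frac12p(t)^2-V_j(x(t))$ and $S_j(t_n)=0$, define the unitary maps

$$(T_ju)(\xi)=(r\ell^2)^{d/2}e^{-i[S_j+p(t)\cdot(x-x(t))]/\varepsilon}u(x).$$

The maps $T_1$ and $T_2$ differ only by a time-dependent phase. Direct computation gives $T_j(\ell/\varepsilon)L_jT_j^{-1}=h^{-1}P_j$, where $P_j$ has the form of Sec. III with

$$Q_j(s,\xi)=\delta_{j2}\frac{f_0(z(t))\cdot\xi}r+\ell^2\int_0^1(1-y)\,V_j''\big(x(t)+yr\ell^2\xi\big)[\xi,\xi]\,dy .\tag{4.8}$$

We use a lattice of such frames. Put $\Lambda=\operatorname{diag}(r\ell^2,r\ell)$, and choose $\omega\in C_c^\infty$ with $\sum_{\alpha\in\mathbb Z^{2d}}\omega(\cdot-\alpha)=1$. Define

$$z_\alpha(t)=\Phi^{t-t_n}\Lambda\alpha,\qquad\omega_\alpha(t,z)=\omega(\Lambda^{-1}\Phi^{t_n-t}z-\alpha).$$

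The rescaled flow $\Lambda^{-1}\Phi^{\ell s}\Lambda$ has a Hamiltonian whose derivatives of order two and higher are uniformly bounded. It is thus uniformly bi-Lipschitz for $|s|\le2$, and the points $\Lambda^{-1}z_\alpha(t)$ stay uniformly separated.

In the frame of $z_\alpha$, the function $\omega_\alpha$ is $\omega$ transported by the flow of $\frac12\eta^2+Q_1$, which fixes the origin. So it is supported in a fixed ball.

Retain only those $\alpha$ for which $b\omega_\alpha\not\equiv0$ at some $|s|\le1$. At that time $z_\alpha$ lies within $O(r\ell)$ of $\operatorname{supp}b$. Hence

$$\ell^i|f_i(z_\alpha(t))|\lesssim r\qquad\text{for every }i,\tag{4.9}$$

where for $i>k$ we use $\ell^k\lesssim r$. Taylor's formula extends (4.9) to all $|s|\le2$.

It follows from (4.8) and (4.9) that all $(s,\xi)$-derivatives of $Q_j$ are $O(1+|\xi|^2)$, uniformly in $\alpha,n,r,\ell$. Likewise $\omega_\alpha$ and the functions $\ell^if_i/r$ have uniformly bounded $(s,\xi,\eta)$-derivatives on bounded sets.

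Let $b_\alpha$ be $\theta(2s)\,b\,\omega_\alpha$, written in the frame of $z_\alpha$. These symbols form a bounded family in $C_c^\infty$. On their supports,

$$|\nabla_\xi(Q_2-Q_1)|=|f_0|/r\ge\tfrac12 .$$

**Summation over frames.** Take a fixed real cutoff $\chi(\xi,\eta)$ equal to $1$ near all these supports. Let $\tilde P_j$ be $P_j$ with $Q_j$ smoothly cut off outside a larger ball. Put $u_{j\alpha}=\operatorname{Op}_h(\chi)T_{j\alpha}\tilde u_j$. By the composition formula, the operators

$$\tilde P_j\operatorname{Op}(\chi)-\operatorname{Op}(\chi)P_j,\qquad\operatorname{Op}(b_\alpha)-\operatorname{Op}(\chi)\operatorname{Op}(b_\alpha)\operatorname{Op}(\chi)$$

both have the form $h\operatorname{Op}_h(c_\alpha)$, with $c_\alpha$ in a bounded set of Schwartz functions of $(\xi,\eta)$.

Up to phases and a common dilation, $T_{j\alpha}$ is the phase-space translation by $\Lambda^{-1}z_\alpha(t)$. Thus (A5) gives

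$$\sum_\alpha\|u_{1\alpha}\|_{\tilde P_1}^2\lesssim K_n^2,\qquad\sum_\alpha\|u_{2\alpha}\|_{\tilde P_2}^2\lesssim1,$$

and, for $|s|\le\frac12$,

$$|\langle\tilde u_1,\operatorname{Op}_\varepsilon(b)\tilde u_2\rangle|\le\sum_\alpha|\langle u_{1\alpha},\operatorname{Op}_h(b_\alpha)u_{2\alpha}\rangle|+Ch\|\tilde u_1(t)\| .$$

By Proposition 2 and the Cauchy–Schwarz inequality in $\alpha$, the right side has norm $O(h^{1/6}K_n)$ in $L^2(ds)$. Since $dt=\ell\,ds$ and $\ell h^{1/3}=\ell_r$, this is (4.6). Proposition 1 and part (a) are proved.

## V. States That Resist Decoherence

To prove (b) and (c), use the frame (4.7) along the trajectory from the visible point $(x_0,p_0)$, with $t_n=0$. Choose

$$(\ell,r)=(\tau,\tau^k)\ \text{ for (b)},\qquad(\ell,r)=(1,\varepsilon^{1/2})\ \text{ for (c)} .$$

In both cases $h=1$. In (b) we have $f_0(z(t))=O(t^k)$, and in (c) it vanishes for small $t\ge0$. By (4.8), the $Q_j$ are therefore bounded on bounded sets for $0\le s\le s_0$, with $s_0>0$ and the bound independent of $\varepsilon$.

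Fix a normalized $\varphi_0\in C_c^\infty$ and put $\varphi_j(t)=T_j(t)^{-1}\varphi_0$. Then $\|L_j\varphi_j\|\lesssim\varepsilon/\ell$. The two functions differ only by a phase, and they start from the same packet $\varphi$. Its widths are $r\ell^2$ in position and $r\ell$ in momentum, and both tend to zero.

Choose unit vectors $e_j\in\operatorname{Ran}\Pi_j(x_0)$ with $\langle e_1,A(x_0)e_2\rangle\ne0$. With $E_j=\frac12p_0^2+V_j(x_0)<E$ we have $\|(H-E_j)\varphi e_j\|\to0$. By the spectral theorem there is a normalized state

$$\Psi(0)=\varphi\,(e_1+e_2)/\sqrt2+o(1)\in\mathcal H_E .$$

By (2.6) and Duhamel's formula, $\psi_j(t)=\varphi_j(t)e_j/\sqrt2+O(t/\ell)+o(1)$. Hence

$$|F(t)|=\tfrac12|\langle e_1,A(x_0)e_2\rangle|+O(t/\ell)+o(1).\tag{5.1}$$

This stays bounded below for a time of order $\ell$, which proves (b) and (c).

For $k=0$ the packet has widths $\varepsilon^{2/3}$ and $\varepsilon^{1/3}$, and it keeps its coherence for a time $\varepsilon^{1/3}$. The Gaussian decay law of [1] gives the shorter time $\varepsilon^{1/2}$ for a coherent state. Coherent states therefore do not determine the uniform rate.

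## VI. The Stern–Gerlach Experiment with an Arbitrary Beam

For constant forces the two-copy argument gives an explicit constant. Consider the effective Hamiltonians used in [1], in ordinary units:

$$H_\pm=\frac{(p-A_\pm)^2}{2M}\pm fx .$$

Measure time in units of $t_*=(\hbar M/4f^2)^{1/3}$ and momentum in units of $2ft_*$, with $[x,p]=i$. Up to a phase and time-independent unitary factors on either side, $e^{iH_+t/\hbar}e^{-iH_-t/\hbar}$ is

$$G(s)=\exp[i(sx+\tfrac12s^2p)].$$

The constant gauge potentials $A_\pm$ merely shift the origin of $s$. The decoherence factor is thus an ambiguity function restricted to a parabola. General restriction estimates for compactly supported measures are given in [15,16]. Here we need the whole parabola, and we compute directly.

For Schwartz states,

$$|\langle\varphi_1,G\varphi_2\rangle|^2=\langle\varphi_1\otimes\varphi_2,(G\otimes G^\dagger)\,\varphi_2\otimes\varphi_1\rangle .$$

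With $X=x-x'$ and $P=p-p'$ we have $[X,P]=2i$ and $G\otimes G^\dagger=e^{is^2P/4}e^{isX}e^{is^2P/4}$. In the $P$ representation, $\int G\otimes G^\dagger\,ds$ has the kernel

$$\tfrac12e^{i(P-P')^2(P+P')/16}=e^{iP^3/12}\cdot\tfrac12e^{-i(P+P')^3/48}\cdot e^{iP'^3/12}.\tag{6.1}$$

After removing the outer phases and a reflection, this is a convolution. Its norm is the supremum of the modulus of its Fourier transform, which is $2^{4/3}\pi\max|\mathrm{Ai}|$. The tabulated maximum of the Airy function is $0.5356\ldots$ By density and Fatou's lemma, every normalized initial state satisfies

$$\int_{-\infty}^\infty|\langle D_+(t)|D_-(t)\rangle|^2dt\le4.25\,\Big(\frac{\hbar M}{4f^2}\Big)^{1/3}.\tag{6.2}$$

No energy bound is needed here.

The constant is within a factor two of the best possible one. For $A_\pm=0$, a minimum-uncertainty Gaussian of position variance $\sigma^2$ gives the squared overlap $\exp(-\sigma^2s^2-s^4/16\sigma^2)$. Take $\sigma^2=3/10$ and apply Jensen's inequality with a centred normal density of variance $1/2$. The integral over $s$ is then at least $\sqrt{\pi e}\,e^{-49/160}>2.15$.

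## VII. An Oscillating Mirror and an Avoided Crossing

A mirror pushed by a cavity field oscillates about a point that depends on the photon number. For two photon numbers and no classical source, the model is, up to a shift of origin and constant level shifts,

$$\mathsf V=\operatorname{diag}\big(\tfrac12x^2,\ \tfrac12(x-1)^2\big).$$

Here $\nu\equiv0$, so $\mathcal C(\varepsilon)\asymp\varepsilon^{1/3}$ whenever there is a visible point. One bound thus covers the coherent and Fock states of bounded energy, which are treated separately in [1], together with all their superpositions. Both levels have the spectrum $\varepsilon(n+\frac12)$, so $|F|$ has period $2\pi$ and the state of Sec. V recurs forever. The exponent $1/3$ therefore cannot be improved even for the infinite-time average.

For an avoided crossing, take a smooth $U$ bounded below and

$$\mathsf V=U(x)+x\sigma_z+\delta_0\sigma_x,\qquad\delta_0>0,\qquad E>U(0)+\delta_0,$$

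with $\Pi_1A\Pi_2\ne0$ at $x=0$. The gap $W=2\sqrt{x^2+\delta_0^2}$ has its only critical point at $x=0$, where

$$f_1(0,p)=W''(0)\,p,\qquad f_2(0,0)=-W''(0)\,U'(0).$$

If $U'(0)\ne0$, the largest order is $2$ and $\mathcal C(\varepsilon)\asymp\varepsilon^{1/7}$. The states of Sec. V turn around at the minimum of the gap. If $U'(0)=0$, the origin is an equilibrium of both levels, and by (c) decoherence is not uniform in the state.

The same computation applies in any dimension. If $W$ has only nondegenerate critical points and $\nabla V_1\neq0$ at each of them, then $\nu\le2$ everywhere.

## VIII. Concluding Remarks

A heavy system need not be prepared classically in order to destroy the coherence between adiabatic levels at most times. It is enough that the two forces agree only to finite order along accessible trajectories, and that order fixes the optimal power of the mass. For real analytic potentials, infinite order means a shared trajectory. The Theorem then determines $\mathcal C(\varepsilon)$ up to constant factors whenever the largest order on $\Gamma_E$ is attained at a visible point.

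The result has limits. The fast system is finite-dimensional, the observable must avoid singular points of the two projections, and the constants depend on the dimension. The kinetic energy is quadratic, so the large-spin model of [1] is not covered. For smooth potentials with infinite order at a visible point but no shared trajectory, part (b) excludes every power law, but we have not decided when $\mathcal C(\varepsilon)\to0$.

## Appendix. Standard Estimates

Let $S_\lambda$ denote symbols supported in a fixed compact set with $|\partial^\beta c|\le C_\beta\lambda^{-|\beta|}$. Assume $h^\varrho\le\lambda\lesssim1$ for a fixed $\varrho<1/2$. Time is a parameter in the quantization. The Calderón–Vaillancourt theorem and the composition formula [17, Chap. 4] give, in operator norm,

$$\|\operatorname{Op}_h(c)\|\lesssim1,\qquad\operatorname{Op}_h(c)\operatorname{Op}_h(c')=\operatorname{Op}_h(cc')+O(h/\lambda^2).\tag{A1}$$

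Let $q$ be a polynomial in the momenta whose coefficients are bounded with all derivatives, and put $\{q,c\}=\nabla_pq\cdot\nabla_xc-\nabla_xq\cdot\nabla_pc$. Then

$$\operatorname{Op}(q)\operatorname{Op}(c)=\operatorname{Op}(qc)+O(h/\lambda),\qquad\tfrac ih[\operatorname{Op}(q),\operatorname{Op}(c)]=\operatorname{Op}(\{q,c\})+O(h/\lambda^2).\tag{A2}$$

For $\gamma\in C_c^\infty(\mathbb R)$ and real $V$ bounded with all derivatives, the functional calculus [18, Chap. 8] gives

$$\gamma(-\tfrac{h^2}2\Delta+V)=\operatorname{Op}_h\big(\gamma(\tfrac12p^2+V)\big)+O(h).\tag{A3}$$

If a real smooth function satisfies $|\phi^{(i)}|\ge\mu$ on an interval, with $i\geq1$, then on that interval [19]

$$|\{t:|\phi(t)|\le r\}|\le C_i(r/\mu)^{1/i}.\tag{A4}$$

Finally, let the points $z_\alpha$ be uniformly separated, and let $c_\alpha$ range over a bounded set of Schwartz functions. For $h\le1$ the operators $C_\alpha=\operatorname{Op}_h(c_\alpha(\cdot-z_\alpha))$ satisfy

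$$\Big\|\sum_\alpha C_\alpha\Big\|\lesssim1,\qquad\sum_\alpha\|C_\alpha u\|^2\lesssim\|u\|^2 .\tag{A5}$$

Indeed, $\sum_\alpha\pm c_\alpha(\cdot-z_\alpha)$ is bounded with all derivatives, uniformly in the signs, so its quantization is uniformly bounded. Averaging $\|\sum_\alpha\pm C_\alpha u\|^2$ over the signs gives the second inequality.
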